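# The Itô–Föllmer formula in Banach spaces: all orders, the exact condition on the partitions, and a characterization of Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a pathwise Itô formula of every integer order $p\ge2$ for càdlàg paths in Banach spaces. For $p=2$ it contains Hirai's theorem, removes its jump condition and weakens its other hypotheses. Our condition on the partitions and the convergence of the $p$-th power sums are both necessary. The remaining hypothesis is a bound on the discrete variation, and we determine exactly for which spaces and tensor norms it can be omitted. In particular, projective tensor quadratic variation alone implies Föllmer's formula if and only if the space is isomorphic to a Hilbert space. We also prove a version for path-dependent functionals.

## 1. Known results and what is new

Föllmer [F] proved Itô's formula for càdlàg paths in $\mathbb R^d$ that have quadratic variation along partitions $\pi_n$ with vanishing mesh. The strongest Banach space version known to me is due to Hirai [H1, Theorem 3.6]. It concerns $f(A,X)$, where $X$ is càdlàg, $A$ is càdlàg of finite variation, and $f$ is a $C^{1,2}$ function whose second derivative factors through a bounded bilinear map $B$. Its hypotheses are:

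* **(H1)** The sums $\sum_{[r,s]\in\pi_n}B(X_{s\wedge t}-X_{r\wedge t},X_{s\wedge t}-X_{r\wedge t})$ converge weakly to some $Q_t$.
* **(H2)** $Q$ is càdlàg, has finite variation, and satisfies $\Delta Q=B(\Delta X,\Delta X)$.
* **(H3)** $\sup_n\sum_{[r,s]\in\pi_n}\|X_{s\wedge t}-X_{r\wedge t}\|^2<\infty$.
* **(H4)** $(\pi_n)$ satisfies Hirai's Condition (C) for $(A,X)$ and approximates $(A,X)$ from the left at every time.

For the projective tensor variation in a Hilbert space, (H3) follows from the trace formula in [H2]. Chiu and Cont [CC] study the role of (H2) in finite dimensions.

Cont and Perkowski [CP] proved formulas of even order $p$ for continuous finite-dimensional paths. Cont [C] treats every integer $p$ for continuous paths in finite-dimensional manifolds, assuming vanishing mesh and the analogue of (H3). Li and Gao [LG] allow Banach spaces and both left and right jumps. They assume finite $q$-variation over *all* partitions and $f\in C_b^{\lfloor q\rfloor+1}$, so no variation term appears in their formula.

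To my knowledge the following results are new.

* **Theorem A** gives the formula at every order, with jumps, in every Banach space. It drops (H2) and weakens (H3) and (H4). In Hilbert spaces it also covers functions that are not Fréchet $C^2$.
* **Theorem B** shows that our condition on the partitions is necessary.
* **Theorem C** decides exactly when (H3), or its analogue of order $p$, can be omitted. When it cannot be omitted, it cannot be replaced by any unbounded growth condition either.
* **Theorem D** is a path-dependent version. Such an extension was proposed as future work in [H1, Remark 3.9].

## 2. Statements

### 2.1 Setting

All spaces are real. Fix an integer $p\ge2$, Banach spaces $E,E_1,F$, and a continuous $p$-homogeneous polynomial $B:E\to E_1$. Let $X:[0,T]\to E$ be càdlàg and let $A:[0,T]\to F$ be càdlàg of bounded variation. Put $Z=(A,X)$. Products carry the maximum norm, and increments are written $X_{r,s}=X_s-X_r$.

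A partition is a finite subset of $[0,T]$ containing $0$ and $T$. We write $[r,s]\in\pi$ for its cells. Let $(\pi_n)$ be an arbitrary sequence of partitions, and set
$$r_n(u)=\max(\pi_n\cap[0,u)),\qquad Q^n_t=\sum_{[r,s]\in\pi_n}B(X_{r\wedge t,s\wedge t}).$$
We use three conditions.

**(Q)** For every $t$, the sequence $Q^n_t$ converges weakly. Its limit is denoted $Q_t$.

**(V)** $V:=\sup_n\sum_{[r,s]\in\pi_n}\|B(X_{r,s})\|<\infty$.

**(P)** Both of the following hold:

* **(P1)** $w_n:=\max_{[r,s]\in\pi_n}\ \sup_{r\le u\le v\le s}\min(\|X_{r,u}\|,\|X_{u,v}\|)\to0$.
* **(P2)** $A_{r_n(u)}\to A_{u-}$ at every jump time $u$ of $X$.

The quantity $w_n$ is a version of Billingsley's modulus $w''$ [B, §12]. Condition (P) holds whenever the mesh tends to $0$. Measuring increments only through $B$, as (V) does, is in the spirit of Di Girolami and Russo [DR].

**Functions.** Let $G$ be a Banach space. A continuous $f:F\times E\to G$ is *Gâteaux admissible* if the following hold.

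1. For every $z=(a,x)$ and $h\in E$, the map $\theta\mapsto f(a,x+\theta h)$ is $p$ times differentiable. Its derivatives at $0$, written $\partial^kf(z;h)$, are jointly continuous in $(z,h)$.
2. $\partial^pf(z;h)=H(z)B(h)$ for a strongly continuous map $H:F\times E\to\mathcal L(E_1,G)$.
3. The Gâteaux derivative $D_af:F\times E\to\mathcal L(F,G)$ exists and is strongly continuous.

Here strong continuity means that $z\mapsto H(z)b$ is continuous for each $b$. We regard $H$ as part of the data. We call $f$ *admissible* if in addition $H$ and $D_af$ are continuous in operator norm.

Define the compensated Riemann sums and the Taylor remainder by
$$I^n_t(f)=\sum_{[r,s]\in\pi_n}\sum_{k=1}^{p-1}\frac1{k!}\partial^kf(Z_r;X_{r\wedge t,s\wedge t}),$$
$$R(z,z')=f(z')-f(z)-D_af(z)(a'-a)-\sum_{k=1}^{p}\frac1{k!}\partial^kf(z;x'-x),$$
where $z'=(a',x')$. For $p=2$, $I^n_t(f)$ is the ordinary left Riemann sum.

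**Stieltjes integrals.** For an operator-valued path $\xi$ and a vector-valued path $U$, we write $\int_0^t\xi_{s-}\,dU_s$ for the norm limit of $\sum_{[\tau,\tau']\in\sigma}\xi_\tau U_{\tau,\tau'}$. The limit is taken along the partitions $\sigma$ of $[0,t]$, directed by inclusion. The path $U$ need not be right continuous. If $\xi$ is càdlàg in norm and $U$ is càdlàg of bounded variation, this is the Lebesgue–Stieltjes integral over $(0,t]$, because the corresponding step functions converge uniformly to $\xi_{s-}$.

**Tensor powers.** We call $B$ a *tensor power* if $B(h)=h^{\otimes p}$ and $E_1$ is the completion of $E^{\otimes p}$ in a norm satisfying
$$\|x_1\otimes\dots\otimes x_p\|=\prod_i\|x_i\|,\qquad \|x_1^*\otimes\dots\otimes x_p^*\|_{E_1^*}=\prod_i\|x_i^*\|.$$
For $p=2$ these are the reasonable crossnorms. The largest such norm is the projective norm, for which every Fréchet $C^p$ function is admissible.

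A tensor power is *coercive* if some $\varphi\in E_1^*$ satisfies
$$\varphi(h^{\otimes p})\ge\|h\|^p\quad\text{for all }h\in E.$$
For the projective norm, this says that some continuous $p$-homogeneous real polynomial dominates $\|h\|^p$. Examples are Hilbert spaces when $p$ is even, and $L^q$ when $q$ is an even integer dividing $p$.

### 2.2 Results

**Theorem A.** Assume (P), (Q) and (V). Suppose that one of the following holds:

* **(a)** $f$ is admissible.
* **(b)** $f$ is Gâteaux admissible, $B$ is the projective tensor power and is coercive, $E$ has the bounded approximation property, and $F$ has the Radon–Nikodym property.

Then $Q$ has bounded variation, and for every $t$ the sums $I^n_t(f)$ converge weakly to a limit $I_t(f)$ satisfying
$$f(Z_t)-f(Z_0)=\int_0^tD_af(Z_{s-})\,dA_s+I_t(f)+\frac1{p!}\int_0^tH(Z_{s-})\,dQ_s+\sum_{0<s\le t}R(Z_{s-},Z_s).\tag{1}$$
Both Stieltjes integrals exist and the series converges absolutely. If the convergence in (Q) holds in norm, then $I^n_t(f)\to I_t(f)$ in norm.

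**Theorem B.** Let $B$ be a tensor power. Suppose there is a function $Q:[0,T]\to E_1$ such that, for every admissible $f$ and every $t$, the terms of (1) exist and (1) holds. Then (P) and (Q) hold.

**Theorem C.** Let $B$ be a tensor power.

1. If $B$ is coercive, then (Q) implies (V).
2. Suppose that $B$ is not coercive. Let $\pi_n$ be the dyadic partitions of $[0,1]$, and let $\lambda_n\to\infty$ be any sequence. Then there are a continuous path $X:[0,1]\to E$ and an admissible homogeneous polynomial $f:E\to\mathbb R$ of degree $2p+2$ such that
$$\sup_t\|Q^n_t\|\to0,\qquad \sum_{[r,s]\in\pi_n}\|X_{r,s}\|^p\le\lambda_n\ \text{ for large }n,\qquad \sup_n|I^n_1(f)|=\infty .$$
For the projective norm, $f$ can be taken of degree $p+2$.

Theorem C concerns (V) as a hypothesis on all paths. It does not assert that (V) is necessary for each individual path.

**Corollary 1.** Let $E$ and $F$ be Hilbert spaces, let $p$ be even, and let $B$ be the projective tensor power. Then (1) holds for all Gâteaux admissible $f$ and all $t$ if and only if (P) and (Q) hold.

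*Proof.* Combine Theorems A(b), B and C(1). ∎

**Corollary 2.** For a Banach space $E$ the following are equivalent.

1. $E$ is isomorphic to a Hilbert space.
2. Föllmer's formula holds for every $f\in C^2(E)$ and every continuous path that has projective tensor quadratic variation along the dyadic partitions.
3. The dyadic sums $\sum Df(X_r)X_{r,s}$ are bounded for every continuous quartic polynomial $f$ and every continuous path whose dyadic projective tensor quadratic variation is zero.

*Proof.* A continuous quadratic form dominating $\|h\|^2$ defines an equivalent Hilbert norm. Conversely, a multiple of the square of an equivalent Hilbert norm is such a form. So statement 1 is coercivity of the projective tensor square. Apply Theorems A and C. ∎

The Hilbert–Schmidt tensor square of an infinite-dimensional Hilbert space is not coercive, since $\|m^{-1}\sum_{i\le m}e_i\otimes e_i\|=m^{-1/2}$ for orthonormal $e_i$. So (H3) cannot be omitted for that norm.

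### 2.3 Hirai's theorem is a special case

Assume Hirai's hypotheses, truncate the partitions at $T$, and use the polynomial $h\mapsto B(h,h)$. Then (H1) gives (Q), (H3) gives (V), and left approximation gives (P2).

Condition (C) includes two statements. First, for large $n$ no interval $(r,s]$ of $\pi_n$ contains two jumps of size at least $\varepsilon$. Second, once these jumps are removed, the oscillation on these intervals tends to $0$ as $n\to\infty$ and then $\varepsilon\to0$. For $r\le u\le v\le s$, one of $(r,u]$ and $(u,v]$ contains no such jump. Hence (P1) holds.

Hirai requires the derivatives to be continuous for the seminorms $L\mapsto\sup_{x\in K\setminus\{0\}}\|Lx\|/\|x\|$, with $K$ compact. On a metric space this is the same as norm continuity. Indeed, if $\|L_nx_n\|\ge\varepsilon$ for unit vectors $x_n$, take $K=\{0\}\cup\{x_n/n:n\ge1\}$. So his functions are admissible.

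Finally, under (H2) the atoms of the two Stieltjes integrals in (1) cancel the corresponding terms of $R$. What remains is Hirai's formula.

**Example.** On $E=L^2(0,1)$ let $f(x)=\int_0^1\sin x(u)\,du$. Then $D^2f(x)(h,k)=-\int\sin(x)hk$. This form is uniformly bounded and, by dominated convergence, continuous in $x$ for fixed $h,k$. So Theorem A(b) applies to $f$. Hirai's theorem does not, because $\|D^2f(1_{[0,\varepsilon]})-D^2f(0)\|=\sin1$ for every $\varepsilon\in(0,1)$. Directional smoothness of this kind appears in the stochastic setting in Krylov [K].

Some restriction like that in (b) is needed. Take the same $f$, with $B(h)=h^2\in L^1$, $X_t=1_{[0,t]}$ and dyadic partitions. Then (P), (Q) and (V) hold, with $Q_t=1_{[0,t]}$, and $f$ is Gâteaux admissible. But (1) at $t=1$ would read $\sin1=1$.

## 3. Proof of Theorem A

Let $K_A$ and $K_X$ be the closed convex hulls of the ranges of $A$ and $X$. They are compact. Put $K=K_A\times K_X$.

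Call a partition *$\delta$-fine* for a path if the path oscillates by at most $\delta$ on each half-open cell $[\tau,\tau')$. Every càdlàg path has $\delta$-fine partitions for every $\delta>0$.

A *germ* is a continuous map $\Phi$ from $(F\times E)\times E$ to a Banach space such that $\Phi(z,0)=0$. Set
$$S^\pi_t(\Phi)=\sum_{[r,s]\in\pi}\Phi(Z_r,X_{r\wedge t,s\wedge t}).$$
The key fact is that, under (P), inserting boundedly many points changes none of these sums asymptotically. Lemmas 1 and 2 do not use that $A$ has bounded variation.

**Lemma 1.** Assume (P). Let $\sigma_n\subset[0,T]$ be sets with at most $k$ elements each. There are partitions $\rho_n\supset\pi_n\cup\sigma_n$ such that, for every germ $\Phi$,
$$\sup_t\|S^{\rho_n}_t(\Phi)-S^{\pi_n}_t(\Phi)\|\to0.$$

*Proof.* Only finitely many jumps of $X$ exceed a given positive size. So (P2) gives
$$\kappa_n:=\sup_{0<u\le T}\min\big(\|\Delta X_u\|,\|A_{r_n(u)}-A_{u-}\|\big)\to0 .$$
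Put $\eta=\eta_n=w_n+\kappa_n+1/n$. Let $\omega$ be the modulus of continuity of $\Phi$ on the compact set $K\times(K_X-K_X)$. Insert the points of $\sigma_n$ into $\pi_n$. At most $k$ cells are subdivided. Let $[r,s]$ be one of them.

*Case 1: $\|X_{r,u}\|\le3\eta$ for all $u\in[r,s]$.* Every increment inside the cell has norm at most $6\eta$. The old term and each of the at most $k+1$ new terms therefore have norm at most $\omega(6\eta)$.

*Case 2: otherwise.* Let $\theta=\inf\{u\in[r,s]:\|X_{r,u}\|>\eta\}$. By right continuity, $\|X_{r,\theta}\|\ge\eta>w_n$. Hence $\theta>r$, and the definitions of $\theta$ and $w_n$ give
$$\|X_{r,u}\|\le\eta\quad(r\le u<\theta),\qquad \|X_{\theta,v}\|\le\eta\quad(\theta\le v\le s).\tag{2}$$
Since we are not in Case 1, (2) forces $\|\Delta X_\theta\|>\eta>\kappa_n$. As $r=r_n(\theta)$, it follows that $\|A_r-A_{\theta-}\|\le\kappa_n<\eta$.

Insert one more point $\theta'\in(r,\theta)$, so close to $\theta$ that $(\theta',\theta)\cap\sigma_n=\emptyset$ and $\|Z_{\theta'}-Z_r\|\le\eta$. The new cell $[\theta',\theta'']$ starting at $\theta'$ has $\theta''\ge\theta$. By (2), for every $t$,
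$$\|X_{r\wedge t,s\wedge t}-X_{\theta'\wedge t,\theta''\wedge t}\|\le3\eta .$$
So the term of this cell differs from the old term by at most $\omega(3\eta)$. Each of the at most $k+1$ other new cells lies in $[r,\theta)$ or in $[\theta,s]$, and its term has norm at most $\omega(2\eta)$.

The construction does not depend on $\Phi$, and the total error is at most $k(k+2)\,\omega(6\eta_n)\to0$. ∎

For a continuous seminorm $N$, let $\operatorname{Var}_N(U)=\sup_\pi\sum_{[r,s]\in\pi}N(U_{r,s})$. For a continuous seminorm $N$ on $E_1$, let
$$v(N)=\limsup_n\sum_{[r,s]\in\pi_n}N(B(X_{r,s})).$$

Given a finite set $\sigma\subset[0,T]$, apply Lemma 1 with $\sigma_n=\sigma\cup\{(\tau-1/n)^+:\tau\in\sigma\}$. We say that the resulting partitions $\rho_n$ are *adapted to $\sigma$*. Write $\tilde Q^n$ and $\tilde I^n$ for the sums along $\rho_n$. Lemma 1 gives
$$\|\tilde Q^n_t-Q^n_t\|\to0,\qquad \|\tilde I^n_t(f)-I^n_t(f)\|\to0,\qquad \limsup_n\sum_{[r,s]\in\rho_n}N(B(X_{r,s}))=v(N).\tag{3}$$
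Moreover, for $\tau\in\sigma\setminus\{0\}$, the cell $[r,\tau]$ of $\rho_n$ has length at most $1/n$. Its left endpoint therefore satisfies $Z_r\to Z_{\tau-}$.

**Lemma 2.** Assume (P), (Q) and (V). For every continuous seminorm $N$ on $E_1$,
$$\operatorname{Var}_N(Q)\le v(N),\qquad \sum_{0<s\le T}N(B(\Delta X_s))\le v(N).$$

*Proof.* Let $\sigma$ be a partition and let $\rho_n$ be adapted to it. Continuous seminorms are weakly lower semicontinuous. So (3) and the triangle inequality give
$$\sum_{[\tau,\tau']\in\sigma}N(Q_{\tau,\tau'})\le\liminf_n\sum_{[\tau,\tau']\in\sigma}N(\tilde Q^n_{\tau,\tau'})\le v(N).$$
Keeping in (3) only the cells that end at points of $\sigma$ gives $\sum_{\tau\in\sigma\setminus\{0\}}N(B(\Delta X_\tau))\le v(N)$. Take the supremum over $\sigma$. ∎

In particular, $Q$ has bounded variation. For $\delta>0$ define a seminorm on $E_1$ by
$$N_\delta(b)=\sup\{\|(H(z)-H(z'))b\|:z,z'\in K,\ \|z-z'\|\le\delta\}.$$
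Define $M_\delta$ on $F$ in the same way, with $D_af$ in place of $H$.

By the uniform boundedness principle, $N_\delta,M_\delta\le C\|\cdot\|$ with $C$ independent of $\delta$. By uniform continuity on $K$, both seminorms tend to $0$ pointwise as $\delta\to0$. Since they are uniformly Lipschitz, the convergence is uniform on compact sets.

**Lemma 3.** Under the hypotheses of Theorem A,
$$e(\delta):=\operatorname{Var}_{M_\delta}(A)+v(N_\delta)\to0\qquad(\delta\to0).$$

*Proof.* In case (a), $N_\delta,M_\delta\le c(\delta)\|\cdot\|$ with $c(\delta)\to0$, and the claim follows.

Consider case (b). By the Radon–Nikodym property, the measure $dA$ has a Bochner integrable density $\dot A$ with respect to its variation $|dA|$. By dominated convergence,
$$\operatorname{Var}_{M_\delta}(A)\le\int M_\delta(\dot A)\,|dA|\to0.$$

The closed linear span $E_0$ of the range of $X$ is separable. By the bounded approximation property, there are uniformly bounded finite-rank operators $P_m$ on $E$ with $P_mh\to h$ for all $h\in E_0$. Put $U_m=\mathrm{Id}-P_m$. With $\varphi$ as in the definition of coercivity,
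$$\limsup_n\sum_{[r,s]\in\pi_n}\|U_mX_{r,s}\|^p\le\lim_n\varphi(U_m^{\otimes p}Q^n_T)=\varphi(U_m^{\otimes p}Q_T)=:\varepsilon_m .$$
The operators $U_m^{\otimes p}$ are uniformly bounded on $E_1$ and tend to $0$ on each $h^{\otimes p}$ with $h\in E_0$. The closed linear span of these tensors is weakly closed, so it contains $Q_T$. Hence $\varepsilon_m\to0$.

Let $c_m(\delta)=\sup_{\|h\|\le1}N_\delta((P_mh)^{\otimes p})$. Since $P_m$ has finite rank, $c_m(\delta)\to0$ as $\delta\to0$. With $C'$ independent of $m$ and $\delta$,
$$N_\delta(h^{\otimes p})\le c_m(\delta)\|h\|^p+C'\|h\|^{p-1}\|U_mh\|.$$
Hölder's inequality gives $v(N_\delta)\le c_m(\delta)V+C'V^{1-1/p}\varepsilon_m^{1/p}$. Let $\delta\to0$ and then $m\to\infty$. ∎

**Proof of Theorem A.** Fix $t>0$ and $\delta>0$. Let $\sigma$ be a partition of $[0,t]$ that is $\delta$-fine for $Z$.

*Step 1: the Stieltjes integrals.* Refining $\sigma$ changes $\sum_\sigma H(Z_\tau)Q_{\tau,\tau'}$ by at most $\operatorname{Var}_{N_\delta}(Q)\le v(N_\delta)$. It changes $\sum_\sigma D_af(Z_\tau)A_{\tau,\tau'}$ by at most $\operatorname{Var}_{M_\delta}(A)$. By Lemma 3 both nets are Cauchy, so both integrals exist. The sum of the two Stieltjes terms in (1) is within $e(\delta)$ of
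$$\sum_{[\tau,\tau']\in\sigma}\Big(D_af(Z_\tau)A_{\tau,\tau'}+\frac1{p!}H(Z_\tau)Q_{\tau,\tau'}\Big).\tag{4}$$

*Step 2: the jumps.* Let $z,z'\in K$ with $\|z-z'\|\le\delta$, and put $h=x'-x$. Taylor's formula gives
$$\begin{aligned}R(z,z')={}&\int_0^1\big[D_af(a+\theta(a'-a),x')-D_af(z)\big](a'-a)\,d\theta\\&+\int_0^1\frac{(1-\theta)^{p-1}}{(p-1)!}\big[H(a,x+\theta h)-H(z)\big]B(h)\,d\theta .\end{aligned}$$
Therefore
$$\|R(z,z')\|\le M_\delta(a'-a)+N_\delta(B(x'-x)).\tag{5}$$
Jumps of $Z$ in $(0,t]\setminus\sigma$ have size at most $\delta$. By (5) and Lemma 2,
$$\sum_{s\in(0,t]\setminus\sigma}\|R(Z_{s-},Z_s)\|\le e(\delta).\tag{6}$$
So the series in (1) converges absolutely. Define $I_t(f)$ by (1). It remains to prove that $I^n_t(f)$ converges to it.

*Step 3: the Riemann sums.* Let $\rho_n$ be adapted to $\sigma$. Summing over the cells of $\rho_n$ in $[0,t]$ gives the exact identity
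$$f(Z_t)-f(Z_0)=\tilde I^n_t(f)+\sum\Big(D_af(Z_r)A_{r,s}+\frac1{p!}H(Z_r)B(X_{r,s})\Big)+\sum R(Z_r,Z_s).$$

In the first sum, replace $Z_r$ by $Z_\tau$, where $[\tau,\tau']\in\sigma$ and $\tau\le r<\tau'$. By (3) this costs at most $e(\delta)+o(1)$. The result is (4) with $\tilde Q^n$ in place of $Q$.

In the second sum, every cell with $s\notin\sigma$ has $\|Z_{r,s}\|\le\delta$. By (5) and (3), these cells contribute at most $e(\delta)+o(1)$ in total. The contribution of the remaining cells converges to $\sum_{\tau\in\sigma\setminus\{0\}}R(Z_{\tau-},Z_\tau)$, because $R$ is continuous.

Combining this with Step 1, (6) and (3), we obtain
$$\limsup_n\Big\|I^n_t(f)-I_t(f)+\frac1{p!}\sum_{[\tau,\tau']\in\sigma}H(Z_\tau)\big(Q^n_{\tau,\tau'}-Q_{\tau,\tau'}\big)\Big\|\le4e(\delta).$$
The finite sum over $\sigma$ tends to $0$ weakly. It tends to $0$ in norm if (Q) holds in norm. Since $e(\delta)\to0$, the theorem follows. ∎

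## 4. Proof of Theorem B

The function $f(a,x)=B(x)$ is admissible, with $G=E_1$ and $H=p!\,\mathrm{Id}$. Its Taylor expansion is exact, so
$$Q^n_t=B(X_t)-B(X_0)-I^n_t(f).$$
This proves (Q). Condition (P) will follow from a locality property of (1).

**Claim.** Let $u<v$ and $X_u\ne X_v$. Suppose that, along a subsequence, $[u,v]\subset[r_n,s_n]\in\pi_n$ and $Z_{r_n}\to\zeta$. Then $\zeta$ belongs to the closure $\Gamma$ of $Z([u,v))$.

*Proof.* Suppose not. Each point of the compact set $\Gamma$ is separated from $\zeta$ by a bounded functional. By compactness there is a bounded linear map $\Lambda:F\times E\to\mathbb R^m$ with $\Lambda\zeta\notin\Lambda\Gamma$. Choose $\chi\in C^\infty(\mathbb R^m)$ equal to $1$ near $\Lambda\zeta$ and to $0$ near $\Lambda\Gamma$. Choose $\ell\in E^*$ with $\ell(X_{u,v})\neq0$, and put
$$f(a,x)=\chi(\Lambda(a,x))\,\ell(x).$$
The chain rule expresses $H$ as a finite sum of tensor products of functionals with smooth coefficients. So $f$ is admissible. Moreover $f$, its derivatives and $H$ all vanish on $\Gamma$.

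Subtract (1) at time $u$ from (1) at time $v$. The Stieltjes integrals contribute $0$. The left side and the jump series each contribute $f(Z_v)$. Hence $I_v(f)=I_u(f)$.

On the other hand, $f(a,x)=\ell(x)$ near $\zeta$. So $I^n_v(f)-I^n_u(f)=\ell(X_{u,v})\ne0$ for all large $n$ in the subsequence. This is a contradiction. ∎

**Proof of (P2).** Let $v$ be a jump time of $X$, and let $\zeta$ be a subsequential limit of $Z_{r_n(v)}$. Suppose $\zeta\ne Z_{v-}$. Then $r_n(v)$ eventually stays a positive distance from $v$ along that subsequence. For $u<v$ close enough to $v$, we have $r_n(v)\le u$ eventually, $X_u\ne X_v$, and $\zeta\notin\overline{Z([u,v))}$. This contradicts the Claim. By compactness, $Z_{r_n(v)}\to Z_{v-}$.

**Proof of (P1).** Suppose (P1) fails. Then there are $\varepsilon>0$ and, along a subsequence, points $r_n\le u_n\le v_n\le s_n$ with $[r_n,s_n]\in\pi_n$ and
$$\|X_{r_n,u_n}\|\ge4\varepsilon,\qquad\|X_{u_n,v_n}\|\ge4\varepsilon.$$
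Take a partition that is $\varepsilon$-fine for $X$, and regard $\{T\}$ as one more half-open cell. The points $r_n,u_n,v_n$ lie in three different half-open cells. Pass to a subsequence along which these three cells are fixed and $Z_{r_n}\to\zeta=(\alpha,\xi)$.

Let $u$ and $v'$ be the left endpoints of the cells containing $u_n$ and $v_n$. Then
$$r_n<u<v'\le s_n,\qquad\|X_u-\xi\|\ge3\varepsilon,\qquad\|X_{u,v'}\|\ge2\varepsilon.$$
Put $v=\inf\{t\ge u:\|X_{u,t}\|\ge\varepsilon\}$. By right continuity, $u<v\le v'$ and $X_v\ne X_u$. The set $X([u,v))$ lies within $\varepsilon$ of $X_u$, so its closure does not contain $\xi$. This contradicts the Claim. ∎

## 5. Proof of Theorem C

Part 1 follows from $\sum_{\pi_n}\|X_{r,s}\|^p\le\varphi(Q^n_T)$.

For part 2, we find directions whose tensor powers nearly cancel. The path oscillates in each direction at a different location. A polynomial then distinguishes the locations and removes the cancellation.

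Assume that $B$ is not coercive. Put $d=p+2$, or $d=2$ if the norm is projective. In this section, constants $C$ depend only on $p$.

**Lemma 4.** For every $\eta>0$ there are unit vectors $x_1,\dots,x_m$, vectors $y_1,\dots,y_m$ of norm at most $1$, and an admissible $(p+d)$-homogeneous polynomial $f:E\to\mathbb R$ with these properties:

1. $\|\sum_{i\in J}x_i^{\otimes p}\|\le\eta m$ for every set $J$ of consecutive indices.
2. $\frac1m\sum_iH(y_i)x_i^{\otimes p}\ge1$.
3. $H:E\to E_1^*$ is a $d$-homogeneous polynomial, and $|f|,\|H\|\le C$ on the unit ball.

*Proof.* Suppose first that $p$ is odd. Take unit vectors $e\in E$ and $e^*\in E^*$ with $e^*(e)=1$, and an even $m\ge1/\eta$. Let $(x_i,y_i)=(e,e)$ for even $i$ and $(x_i,y_i)=(-e,0)$ for odd $i$. All three properties hold for
$$f(x)=e^*(x)^{p+d},\qquad H(x)=\frac{(p+d)!}{d!}\,e^*(x)^d\,(e^*)^{\otimes p}.$$

Now let $p$ be even. Then $E$ is infinite-dimensional, since otherwise the $p$-th power of a Euclidean norm would make $B$ coercive.

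The closed convex hull of $\{x^{\otimes p}:\|x\|=1\}$ contains $0$. Otherwise the Hahn–Banach theorem would give a functional that is at least $1$ on this set, and $B$ would be coercive. Using rational weights and repetitions, we find unit vectors $x_1,\dots,x_{m_0}$ with $\|\sum_ix_i^{\otimes p}\|\le\eta m_0/2$.

Repeat this list $L\ge4/\eta$ times, and put $m=Lm_0$. A set of consecutive indices consists of at most $L$ complete lists and at most $2m_0$ other indices. This gives property 1.

We use Dvoretzky's theorem [MS] in the following form: every infinite-dimensional Banach space contains, for each $m$, a subspace $2$-isomorphic to $\ell_2^m$. Apply it to the annihilator of $\{x_1,\dots,x_m\}$ in $E^*$. We obtain $y_1^*,\dots,y_m^*\in E^*$ with
$$y_j^*(x_i)=0\ \text{ for all }i,j,\qquad |c|_2\le\Big\|\sum_jc_jy_j^*\Big\|\le2|c|_2\ \text{ for all }c\in\mathbb R^m.$$
In particular $1\le\|y_j^*\|\le2$, and by duality
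$$\sum_jy_j^*(x)^2\le4\|x\|^2.\tag{7}$$
Choose unit vectors $y_j$ with $y_j^*(y_j)\ge\frac12$, and unit functionals $x_j^*$ with $x_j^*(x_j)=1$. Put
$$f(x)=2^d\sum_jy_j^*(x)^d\,x_j^*(x)^p .$$
By (7), $|f|\le C$ on the unit ball. Since $y_j^*(x_i)=0$ and both $p$ and $d$ are even,
$$\partial^pf(y_i;x_i)=2^dp!\sum_jy_j^*(y_i)^dx_j^*(x_i)^p\ge p!.$$
This gives property 2.

For the projective norm take $H=D^pf$. Property 3 then follows from the polarization inequality. In the general case take
$$H(x)=2^dp!\sum_j\sum_{l=0}^p\binom dl\binom pl\,y_j^*(x)^{d-l}x_j^*(x)^l\ (y_j^*)^{\otimes l}\otimes(x_j^*)^{\otimes(p-l)} .$$
Here $d-l\ge2$, so (7) gives property 3. ∎

### The path

For $k\ge1$ put $\mu_k=k^{d+1}$ and $\eta_k=2^{-k}/\mu_k$. Apply Lemma 4 with $\eta_k$. It gives a polynomial $f_k$, a map $H_k$, and a list of $m_k$ pairs of vectors. Concatenate these lists into one sequence $(x_j,y_j)_{j\ge1}$. Call the indices of the $k$-th list *block $k$*, and let $k(j)$ be the block containing $j$.

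We choose integers $n_k$, and for $j$ in block $k$ we define $\varepsilon_j>0$ by
$$2^{n_k-j-1}\varepsilon_j^p=\mu_k/m_k.$$
Starting from $n_0=0$, take each $n_k$ so large that:

* $n_k\ge n_{k-1}+2$;
* $n_k\ge j+2$ and $\varepsilon_j\le1/\mu_k$ for every $j$ in block $k$;
* $\sum_{1\le i<k}\mu_i2^{n_i-n_k}\le1$;
* $\lambda_n\ge1+\mu_1+\dots+\mu_k$ for all $n\ge n_k$.

On $[0,1]$ let $g(t)=\min(4t,1,4-4t)$ and $\psi(t)=\min(t,(1-t)/3)$. Let $D_j=[2^{-j},2^{-j+1}]$. Define $Y_0=0$ and
$$Y_t=g(2^jt-1)\,y_j/k(j)\qquad(t\in D_j).$$

For $j$ in block $k$, the middle half of $D_j$ consists of $2^{n_k-j-1}$ dyadic intervals of length $2^{-n_k}$. Call these intervals *teeth*. On a tooth $[u,u+2^{-n_k}]\subset D_j$ put
$$W_t=\varepsilon_j\,\psi(2^{n_k}(t-u))\,x_j.$$
Put $W=0$ outside the teeth, and let $X=Y+W$.

We have $\|X\|\le2/k(j)$ on $D_j$, and $X$ vanishes at $0$ and at the endpoints of each $D_j$. So $X$ is continuous. The path $Y$ is constant on each tooth, and a dyadic cell with $W_{r,s}\ne0$ lies inside a tooth. Hence on every dyadic cell at most one of $Y_{r,s}$ and $W_{r,s}$ is nonzero.

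### The variations

The cell $[0,2^{-n}]$ contributes nothing. The function $g$ is $4$-Lipschitz and $k(j)\to\infty$, so
$$a_n:=\sum_{\pi_n}\|Y_{r,s}\|^p\le4^p\sum_{j\le n}\frac{2^{j-n}}{k(j)}\to0 .$$

For $l\ge1$ let $c_l$ be the sum of the $p$-th powers of the increments of $\psi$ along $\pi_l$. Since $\psi$ is $1$-Lipschitz, the sum of the absolute values of these powers is at most $2^{-l}$. Also
$$c_2=4^{-p}+3(-12)^{-p}>0.$$

Let $j$ be in block $k$. If $n\le n_k$, all increments of $W$ along $\pi_n$ in $D_j$ vanish. If $n=n_k+l$ with $l\ge1$, the cells in $D_j$ satisfy
$$\sum W_{r,s}^{\otimes p}=c_l\frac{\mu_k}{m_k}x_j^{\otimes p},\qquad\sum\|W_{r,s}\|^p\le2^{-l}\frac{\mu_k}{m_k}.\tag{8}$$
Therefore, for large $n$,
$$\sum_{\pi_n}\|X_{r,s}\|^p\le a_n+\sum_{k\ge1:\,n_k<n}\mu_k2^{n_k-n}\le\lambda_n .$$

Let $t\in\pi_n$ and $n_k<n$. Within block $k$, the interval $[0,t]$ contains the whole of $D_j$ for a set of consecutive indices $j$, and part of at most one more $D_j$. Property 1 for a single index gives $1/m_k\le\eta_k$. So by (8) and property 1, the increments of $W$ in block $k$ contribute at most $2\mu_k\eta_k2^{n_k-n}$ to $\|Q^n_t\|$. Hence
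$$\max_{t\in\pi_n}\|Q^n_t\|\le a_n+\sum_{k\ge1:\,n_k<n}2^{1-k}2^{n_k-n}\to0$$
by dominated convergence. For $t\notin\pi_n$ there is one additional term. It tends to $0$ uniformly in $t$, because $X$ is uniformly continuous. Thus $\sup_t\|Q^n_t\|\to0$.

### Divergence

Since $X_0=X_1$, Taylor's formula gives
$$-I^n_1(f_k)=\sum_{[r,s]\in\pi_n}\int_0^1\frac{(1-\theta)^{p-1}}{(p-1)!}H_k(X_r+\theta X_{r,s})X_{r,s}^{\otimes p}\,d\theta .\tag{9}$$
By property 3 and polarization, the maps $H_k$ are bounded and Lipschitz on the ball of radius $2$, uniformly in $k$.

Take $n=n_k+2$. In later blocks the increments of $W$ vanish. So the cells outside the teeth of block $k$ satisfy
$$\sum\|X_{r,s}\|^p\le a_n+\sum_{1\le i<k}\mu_i2^{n_i-n}\le C.$$
They contribute at most $C$ in absolute value to (9).

On a tooth in $D_j$, with $j$ in block $k$, the point $X_r+\theta X_{r,s}$ is within $1/\mu_k$ of $y_j/k$. By (8), the cells in all these teeth have $\sum\|X_{r,s}\|^p\le\mu_k$. Replacing the point by $y_j/k$ therefore costs at most $C$ in total. By (8), homogeneity and property 2,
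$$-I^{n_k+2}_1(f_k)\ \ge\ \frac{c_2}{p!}\,\frac{\mu_k}{k^d}\,\frac1{m_k}\sum_{j\in\text{block }k}H_k(y_j)x_j^{\otimes p}-C\ \ge\ \frac{c_2}{p!}\,k-C .$$

By (9), each map $b\mapsto\sum_kb_kI^n_1(f_k)$ is a bounded functional on $\ell^1$. We have just shown that the norms of these functionals are unbounded in $n$. By the Banach–Steinhaus theorem, their values at some $b\in\ell^1$ are unbounded.

By property 3, $f=\sum_kb_kf_k$ is an admissible $(p+d)$-homogeneous polynomial, with $H=\sum_kb_kH_k$. It satisfies $\sup_n|I^n_1(f)|=\infty$. ∎

## 6. Path-dependent functionals

We use Dupire's derivatives [D] and the step-path approximation of Cont and Fournié [CF]. The finite-dimensional pathwise results are in [CF] and [CP]. Our regularity assumption differs from theirs: we assume full continuity rather than left continuity, and we assume no boundedness on bounded sets.

Let $\Omega$ be the set of pairs $(t,\omega)$, where $\omega:[0,T]\to E$ is càdlàg and constant on $[t,T]$. Give it the metric $|t-t'|+\|\omega-\omega'\|_\infty$. Put
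$$(t,\omega)\oplus h=(t,\omega+h1_{[t,T]}).$$
In this section $Z_t=(t,X_{\cdot\wedge t})$. This is a càdlàg path in $\Omega$, and $Z_t=Z_{t-}\oplus\Delta X_t$.

Let $f:\Omega\to G$ be continuous and satisfy the following.

* There is a continuous $\mathcal Df:\Omega\to G$ with $f(s,\omega)-f(r,\omega)=\int_r^s\mathcal Df(u,\omega)\,du$ whenever $(r,\omega)\in\Omega$ and $r\le s\le T$.
* Each map $\theta\mapsto f(z\oplus\theta h)$ is $p$ times differentiable. Its derivatives $\partial^kf(z;h)$ at $0$ are jointly continuous.
* $\partial^pf(z;h)=H(z)B(h)$ for a norm continuous $H:\Omega\to\mathcal L(E_1,G)$.

Put
$$\mathcal R(z,h)=f(z\oplus h)-f(z)-\sum_{k=1}^p\frac1{k!}\partial^kf(z;h).$$
Let $X^n$ equal $X_r$ on $[r,s)$ for each $[r,s]\in\pi_n$, with $X^n_T=X_T$.

**Theorem D.** Assume (Q) and (V). Assume also that the mesh of $\pi_n$ tends to $0$ and that $X^n\to X$ uniformly. Then for every $t$ the sums
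$$I^n_t=\sum_{[r,s]\in\pi_n,\ r<t}\ \sum_{k=1}^{p-1}\frac1{k!}\partial^kf\big((s\wedge t,X^n_{\cdot\wedge r});X_{r,s\wedge t}\big)$$
converge weakly to a limit $I_t$, and
$$f(Z_t)-f(Z_0)=\int_0^t\mathcal Df(Z_u)\,du+I_t+\frac1{p!}\int_0^tH(Z_{s-})\,dQ_s+\sum_{0<s\le t}\mathcal R(Z_{s-},\Delta X_s).$$
The series converges absolutely. If (Q) holds in norm, then $I^n_t\to I_t$ in norm.

*Proof.* Fix $t>0$. Truncating the partitions at $t$ preserves the hypotheses on $[0,t]$ and does not change $I^n_t$. So we work on $[0,t]$, with $t\in\pi_n$. Let $\gamma_n$ be the mesh plus $\sup_{u\le t}\|X^n_u-X_u\|$. Then $w_n\le\gamma_n\to0$.

For each cell put $z_{rs}=(s,X^n_{\cdot\wedge r})$. This point is within $\gamma_n$ of both $Z_r$ and $Z_{s-}$. Also $z_{rs}\oplus X_{r,s}=(s,X^n_{\cdot\wedge s})$ is within $\gamma_n$ of $Z_s$. Telescoping gives
$$f(t,X^n_{\cdot\wedge t})-f(Z_0)=\int_0^t\mathcal Df(u,X^n_{\cdot\wedge u})\,du+I^n_t+\frac1{p!}\sum H(z_{rs})B(X_{r,s})+\sum\mathcal R(z_{rs},X_{r,s}).\tag{10}$$

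The closure $\Gamma$ of $Z([0,t])$ is compact. Let $\beta(\delta)$ be the supremum of the oscillations of $H$ on closed balls of radius $\delta$ centred in $\Gamma$. By continuity and compactness, $\beta(\delta)\to0$ as $\delta\to0$. The same holds for $f$ and $\mathcal Df$. So the left side of (10) and its time integral converge to the required limits.

*The sum containing $H$.* Put $\xi=H(Z)$, which is càdlàg in operator norm. Replacing $H(z_{rs})$ by $\xi_r$ costs at most $\beta(\gamma_n)V$.

Since the mesh tends to $0$, (P) holds with $\xi$ in place of $A$. So Lemmas 1 and 2 apply, and $Q$ has variation at most $V$. Let $\sigma$ be $\delta$-fine for $\xi$. As in Step 1 of Section 3, $\int_0^t\xi_{s-}\,dQ_s$ exists and is within $\delta V$ of $\sum_\sigma\xi_\tau Q_{\tau,\tau'}$.

Apply Lemma 1 to the germ $((L,x),h)\mapsto LB(h)$, using partitions adapted to $\sigma$. It shows that $\sum_{\pi_n}\xi_rB(X_{r,s})$ is within $\delta V+o(1)$ of $\sum_\sigma\xi_\tau Q^n_{\tau,\tau'}$. Let $n\to\infty$ and then $\delta\to0$. We obtain
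$$\sum_{\pi_n}\xi_rB(X_{r,s})\to\int_0^t\xi_{s-}\,dQ_s$$
weakly, and in norm if (Q) holds in norm.

*The remainders.* Taylor's formula gives
$$\|\mathcal R(z_{rs},X_{r,s})\|\le\beta(\gamma_n+\|X_{r,s}\|)\,\|B(X_{r,s})\|,$$
$$\|\mathcal R(Z_{s-},\Delta X_s)\|\le\beta(\|\Delta X_s\|)\,\|B(\Delta X_s)\|.$$
Fix a small $\delta>0$. Jumps of $X$ at times outside $\pi_n$ have size at most $2\gamma_n$. So the finitely many times $s$ with $\|\Delta X_s\|>\delta$ belong to $\pi_n$ for large $n$. For each of them, $\mathcal R(z_{rs},X_{r,s})\to\mathcal R(Z_{s-},\Delta X_s)$, by continuity of $f$ and of the $\partial^kf$.

All other cells have $\|X_{r,s}\|\le\delta+\gamma_n$. Together they contribute at most $\beta(\delta+2\gamma_n)V$. By Lemma 2, the norms of the remaining terms of the jump series sum to at most $\beta(\delta)V$. Letting $\delta\to0$, we see that the jump series converges absolutely and is the norm limit of the last sum in (10).

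Every term of (10) other than $I^n_t$ therefore converges to the stated limit. This proves the theorem. ∎
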